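\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remar}{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Orbit Equivalence of Minimal Actions of Amenable Groups Is Not Analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}
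\maketitle

\begin{abstract}
Minimal uniquely ergodic actions of $\Z^d$ on a Cantor set are orbit equivalent exactly when their invariant measures are homeomorphic. We show that minimal actions of amenable groups admit no Borel classification up to orbit equivalence, by measures or by any other objects with an analytic isomorphism relation. For every good measure, and more generally for the set of invariant measures of any minimal homeomorphism, we construct a countable amenable group and a continuous family of its minimal actions with exactly these invariant measures. On this family, orbit equivalence is equality of $\sigma$-compact subsets of $2^\N$. In particular, one orbit equivalence class is not analytic. For the $(\frac12,\frac12)$ Bernoulli measure, the group can be chosen with two generators and the actions equicontinuous. The proof rests on a rigidity theorem for orbit maps that assumes nothing about the orbit cocycle. It also yields continuum many inequivalent essentially free actions with the same measure, none of which is orbit equivalent to a free action of any countable group.
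\end{abstract}

\section{Introduction}

This paper concerns the link between two classification problems on a Cantor set $X$. Two measures on $X$ are \textit{homeomorphic} if a homeomorphism of $X$ takes one to the other. Two actions of countable groups on $X$ are \textit{orbit equivalent} if a homeomorphism of $X$ takes the orbits of one onto the orbits of the other. An orbit equivalence matches the invariant measures of the two actions, and one would like to know what else is needed for a complete invariant.

For minimal actions of $\Z$, nothing else is needed. This is the theorem of Giordano, Putnam and Skau \cite{GPS1}, which they and Matui extended to finitely generated abelian groups \cite{GMPS}. In the uniquely ergodic case, the measures that occur are Akin's \textit{good} measures \cite{Akin,GW}, and a good measure is determined up to a homeomorphism by its set of values on clopen sets. Orbit equivalence of such systems is therefore a Borel relation. Without unique ergodicity it is as complicated as isomorphism of countable structures \cite{Mel1} (see also \cite{GLS}), but it is still analytic.

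Our starting point is the work of Bezuglyi and Karpel \cite{BK}. They proved that a good ergodic measure on a stationary Bratteli diagram is shared, up to a homeomorphism, by countably many tail equivalence relations that are pairwise not orbit equivalent. These relations differ in their number of minimal components, which leads one to ask how many \textit{minimal} systems can share a good measure. Ibarluc\'{\i}a and Melleray \cite[Section 5]{IM} showed that the theorem of \cite{GPS1} does not extend to free groups, and asked what happens for amenable groups. In that case ergodic theory provides no obstruction \cite{OW}. Glasner and Liu \cite{GL} recently proved that every minimal Cantor action of an amenable group has the same invariant measures as a minimal homeomorphism. Invariant measures would thus classify these actions if and only if each of them were orbit equivalent to a $\Z$-action. This is conjectured for free actions in \cite{GPS2} and posed as a problem for all minimal actions in \cite{Mel2}.

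We prove that the classification problem for amenable groups cannot be solved by invariant measures, nor by any other invariant of the usual kind. Fix a good measure, or the set of invariant measures of any minimal homeomorphism. Our main result, Theorem \ref{main}, gives a countable amenable group and a continuous family of its minimal actions $\rho_\bK$ with exactly these invariant measures. The parameter $\bK=(K_n)$ is a sequence of closed subsets of $2^\N$, and
$$
\rho_\bK \mbox{ and } \rho_{\bK'} \mbox{ are orbit equivalent}\quad\Longleftrightarrow\quad \bigcup_n K_n=\bigcup_n K'_n .
$$
It follows that orbit equivalence of these actions is not analytic. Hence no Borel assignment of dimension groups, countable structures, Choquet simplices or separable $C^*$-algebras is a complete invariant. The actions we construct are not free, and the conjecture of \cite{GPS2} on free actions is not decided here.

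The paper is arranged as follows. Section \ref{prelim} lists the known facts that we use. Section \ref{rigidity} contains the main new ingredient, Theorem \ref{rigid}. It says that every continuous injective orbit map defined on certain self-similar spaces gives rise to uniformly Lipschitz embeddings of a prescribed family of finite graphs. In Section \ref{classif} we choose the parameters so that the acting groups are amenable, and prove the main theorem. Section \ref{examples} treats the $(\frac12,\frac12)$ Bernoulli measure. There we obtain the main theorem for equicontinuous actions of a two-generated group, and we construct continuum many inequivalent essentially free actions of finitely generated amenable groups.

\section{Preliminaries: Good Measures and Orbit Equivalence}\label{prelim}

Throughout, acting groups are countable, actions on topological spaces are by homeomorphisms, and invariant measures are Borel probability measures.
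\medskip

\textbf{2.1. Good measures and Bratteli diagrams.} A non-atomic measure $\mu$ of full support on a Cantor set $X$ is \textit{good} if, for clopen sets with $\mu(U)<\mu(V)$, the set $V$ has a clopen subset of measure $\mu(U)$. We write $M(\rho)$ for the set of invariant measures of an action or a homeomorphism $\rho$. A measure on the path space of a Bratteli diagram is \textit{tail invariant} if cylinder sets ending at the same vertex have equal measure.

\begin{thm}\label{known}
(1) A measure $\mu$ on $X$ is good if and only if $M(\psi)=\{\mu\}$ for some minimal homeomorphism $\psi$ \cite{Akin,GW}.

(2) For every minimal homeomorphism $\psi$ of $X$, one can identify $X$ with the path space of a simple Bratteli diagram so that $M(\psi)$ is the set of tail invariant measures \cite{HPS}.

(3) For every minimal action $\rho$ of an amenable group on $X$, there is a minimal homeomorphism $\psi$ with $M(\psi)=M(\rho)$ \cite{GL}.
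\end{thm}

After telescoping the diagram in (2), we may assume that the number of edges between any two vertices of levels $p-1$ and $p$ exceeds a prescribed bound depending on $p$. Let $\Lambda_n$ be the finite group that permutes the initial paths of length $n$ with a common terminal vertex and fixes all later edges. The group $\Lambda=\bigcup_n\Lambda_n$ acts minimally. Its orbits are the tail equivalence classes, and its invariant measures are the tail invariant ones.
\medskip

\textbf{2.2. Spaces of actions.} An \textit{orbit embedding} of one action into another is a continuous injection that maps every orbit into an orbit. The actions of a group $\Gamma$ on $X$ form a closed subset of the Polish space $\mathrm{Homeo}(X)^\Gamma$. The closed subsets of $2^\N$, including the empty set, carry the Vietoris topology.

We use the following facts from \cite{Kech}. Borel preimages of analytic sets are analytic. There is an analytic subset of $2^\N$ whose complement is not analytic, and it is the projection of a $G_\delta$ subset of $2^\N\times2^\N$. The sections of a closed subset of $2^\N\times 2^\N$ depend on the first coordinate in a Borel way. An equivalence relation is \textit{Borel reducible} to another if it is the preimage of the latter under a Borel map.
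\medskip

\textbf{2.3. Ordinals.} The natural sum $\oplus$ adds Cantor normal forms coefficientwise. It is commutative, associative and monotone, and the ordinals below $\omega^\beta$ are closed under it. The \textit{finite part} of $\alpha=\omega\gamma+j$, $j<\omega$, is $\fin\alpha=j$. When $\beta\ge1$ is fixed and $\alpha<\omega^{\beta+1}$, we write
$$
\alpha=\omega^\beta\cdot\tp\alpha+\rem\alpha,\qquad \tp\alpha<\omega,\quad \rem\alpha<\omega^\beta .
$$
Both $\fin$ and $\tp$ are additive with respect to $\oplus$, and $\fin\rem\alpha=\fin\alpha$.
\medskip

\textbf{2.4. Expanders and random matrices.} Let $F$ be the free group on $a_1,a_2,a_3$. Put $S=\{a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}\}$ and $S_0=S\cup\{1\}$. An \textit{$F$-set} is a non-empty set with a left action of $F$. We view it as a graph in which $q$ is joined to $sq$ for $s\in S$.

\begin{defin}
Let a group $H$ act on a set $Z$, and let $B\subset H$ be finite. A \textit{$B$-embedding} of an $F$-set $Q$ into $Z$ is an injection $f\colon Q\to Z$ with $f(sq)\in Bf(q)$ for all $q\in Q$ and $s\in S$.
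\end{defin}

There are $\eta>0$ and arbitrarily large finite $F$-sets $E$ such that
\begin{equation}\label{expander}
\sum_{s\in S}|sU\setminus U|\ \ge\ \eta\,\frac{|U|\,|E\setminus U|}{|E|}\qquad\mbox{for all } U\subset E .
\end{equation}
For instance, one can take the groups $SL_2(\Z/p\Z)$ with the elementary generators \cite{Lub}. We fix $\eta$ and call such sets \textit{expanders}. The next lemma is a form of the fact that expanders do not embed well into $\ell^1$ \cite{LLR}.

\begin{lemm}\label{exp}
Suppose an expander $E$ has a $B$-embedding into an $H$-set. Let $A\subset H$ be finite and non-empty, with $|Ah\,\triangle\,A|\le\eta|A|/6$ for all $h\in B$. Then $|E|\le2|A|^2$.
\end{lemm}

\pf Let $f$ be the embedding and put $\nu_e=|A|^{-1}\sum_{g\in A}\delta_{gf(e)}$. Then $\|\nu_e-\nu_{se}\|_1\le\eta/6$. Applying (\ref{expander}) to the level sets of each function $e\mapsto\nu_e(z)$, we get
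$$
\sum_{e,e'}\|\nu_e-\nu_{e'}\|_1\le\frac{|E|}{\eta}\sum_{e,s}\|\nu_e-\nu_{se}\|_1\le|E|^2 .
$$
The support of $\nu_e$ meets that of $\nu_{e'}$ for at most $|A|^2$ points $e'$. So the left side is at least $2|E|(|E|-|A|^2)$. \epf

We also need the matrix Hoeffding inequality (\cite[Theorem 1.3]{Tropp}, applied to self-adjoint dilations). If $M_1,\dots,M_n$ are independent copies of a random $d\times d$ matrix $M$ with $\|M\|\le1$, then
\begin{equation}\label{hoeff}
\mathbb P\Big(\Big\|\frac1n\sum_u M_u-\mathbb EM\Big\|\ge\varepsilon\Big)\le2d\,e^{-n\varepsilon^2/32}.
\end{equation}

\section{Rigidity of Orbit Embeddings}\label{rigidity}

In this section we construct compact $F$-spaces whose orbit embeddings are rigid. Amenability plays no role until Section \ref{classif}.
\medskip

\textbf{3.1. An isoperimetric lemma.} For $\ell\ge2$, the \textit{subdivision} of an $F$-set $Q$ is the $F$-set
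$$
Y_\ell(Q)=\big(\{o\}\cup(\{1,2,3\}\times\{1,\dots,\ell-1\})\big)\times Q,
$$
on which $a_i$ acts by
$$
(o,q)\mapsto(i,1,q)\mapsto\cdots\mapsto(i,\ell-1,q)\mapsto(o,a_iq)
$$
and fixes the points $(i',j,q)$ with $i'\ne i$. We identify $Q$ with $\{o\}\times Q$, where $a_i^\ell$ acts as $a_i$ did.

Fix a large integer $\sigma$ and let $\T=Y_{2\sigma}(F)$. Apart from loops, $\T$ is a $6$-regular tree with every edge divided into $2\sigma$ parts. For $y=(d,h)\in\T$ and a point $q$ of an $F$-set $Q$, put $y\cdot q=(d,hq)\in Y_{2\sigma}(Q)$. The map $y\mapsto y\cdot q$ is equivariant. Taking $Q=F$ gives a right action of $F$ on $\T$. It commutes with the left action, has at most $6\sigma$ orbits, and satisfies $(y\cdot g)\cdot q=y\cdot(gq)$.

For $r\in\T$, let $U_r=\{y:\dist(y,r)<\sigma\}$ and
$$
f_r(y)=\max\{\sigma-\dist(y,r),0\},\qquad \varphi_r=f_r/\|f_r\|_2 .
$$
For $t\in\T^i$, put $U_t=\prod_jU_{t_j}$ and $\varphi_t(y)=\prod_j\varphi_{t_j}(y_j)$.

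Let $n=2\sigma^5+1$. An \textit{array} is a family of elements $s_{u,j}\in S_0$ indexed by $u\in\Z/n\Z$ and $1\le j\le\sigma^2$. For $0\le i\le\sigma^2$, an array turns $\T^i$ into a graph: the edge $(y,u)$ joins $y$ to $s_uy=(s_{u,1}y_1,\dots,s_{u,i}y_i)$. The \textit{$t$-weight} of this edge is
$$
w_t(y,u)=\frac1n\,\varphi_t(y)\,\varphi_t(s_uy).
$$

\begin{lemm}\label{isop}
There is $c>0$ such that, for every sufficiently large $\sigma$, there are an array and probability measures $\mu_r$ on $U_r$, $r\in\T$, with the following properties.

(1) The right action of $g\in F$ takes $\mu_r$ to $\mu_{r\cdot g}$. If $r$ and $r'$ are adjacent, then $|\mu_r(V)-\mu_{r'}(V)|\le1/4$ for all $V\subset\T$.

(2) Let $1\le i\le\sigma^2$, $t\in\T^i$ and $\mu_t=\bigotimes_j\mu_{t_j}$. If edges of total $t$-weight less than $c/\sigma$ are removed from the subgraph induced on $U_t$, then some remaining connected component has $\mu_t$-measure greater than $3/4$.
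\end{lemm}

Each coordinate loses only a fraction $O(\sigma^{-2})$ of the total weight, whereas cutting it has a cost of order $\sigma^{-1}$. The same disparity underlies Raz's counterexample in \cite{Raz}. Our proof combines the lifting of Markov chains \cite{CLP}, a subadditivity argument as in \cite{KO}, and random sampling of generators as in \cite{AR}.
\medskip

\pf \textbf{1.} We start with one coordinate. The ball $U_r$ contains at most one branch point. Hence $|U_r|\le6\sigma$, and at most $7\sigma$ points lie within distance $\sigma$ of $r$. Summing along a line through $r$ gives $\|f_r\|_2^2\ge2\sigma^3/3$. Therefore
$$
\sum_y\varphi_r(y)\varphi_r(sy)=1-\tfrac12\|\varphi_r\circ s-\varphi_r\|_2^2\ \ge\ 1-6\sigma^{-2},\qquad s\in S_0 .
$$
Define a probability measure on the \textit{steps} $(y,s)\in\T\times S_0$, and its marginal, by
$$
\pi_r(y,s)=\frac{\varphi_r(y)\varphi_r(sy)}{7\zeta_r},\qquad \mu_r(y)=\sum_s\pi_r(y,s).
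$$
The normalizing constant $\zeta_r$ lies in $[1-6\sigma^{-2},1]$. For adjacent $r,r'$ the same counts give $\|\varphi_r-\varphi_{r'}\|_2=O(1/\sigma)$. By the Cauchy--Schwarz inequality, $\|\pi_r-\pi_{r'}\|_1=O(1/\sigma)$. This proves (1).

We omit the index $r$ for the moment. The measure $\pi$ is invariant under the reversal $(y,s)\mapsto(sy,s^{-1})$. Since $f(sy)\le2f(y)$ on $U$, we have
\begin{equation}\label{loop}
\mu(y)\le14\,\pi(y,1).
\end{equation}
Let $y$ and $sy$ be points of $U$, with $sy$ farther from $r$. Let $V$ be the part of $U$ that the edge between them separates from $r$. For $z\in V$ and $s'\in S_0$ we have $f(z)\le f(sy)$ and $f(s'z)\le f(y)$. Thus $\mu(z)\le7\pi(y,s)$, and
\begin{equation}\label{branch}
\mu(V)\le42\,\sigma\,\pi(y,s).
\end{equation}

\textbf{2.} We construct a random walk that mixes in $4\sigma$ steps, each of which has law $\pi$. Choose $z,z'$ independently with law $\mu$, and consider the following closed walk of length $8\sigma$. It waits at $z$ until time $2\sigma$, follows the geodesic to $z'$, waits there until time $6\sigma$, returns along the geodesic, and waits at $z$. Waiting steps have the label $1$. Repeat this walk periodically and start it at a uniformly random time.

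All steps of the resulting walk have the same law $\kappa$, which is invariant under reversal. We have $\kappa(y,1)\le2\mu(y)$, and $\kappa(y,s)\le2\mu(V)/(8\sigma)$ for an edge as in (\ref{branch}). By (\ref{loop}) and (\ref{branch}), $\kappa\le28\pi$.

With probability $1/32$, run this walk. Otherwise choose a step according to the normalization of $\pi-\kappa/32$, and traverse it back and forth. We obtain a walk $(\xi_j)$ in which every step has law $\pi$. On an event of probability $1/128$ that is independent of $z$ and $z'$, we have $(\xi_0,\xi_{4\sigma})=(z,z')$. Define an operator $P$ on $L^2(\mu)$ by $\langle g,Pg'\rangle=\mathbb E\,g(\xi_0)g'(\xi_{4\sigma})$. It fixes the constants, preserves their orthogonal complement, and has norm at most $127/128$ on that complement.

\textbf{3.} Run such walks independently in the $i$ coordinates of $U_t$. The tensor product of the operators $P$ satisfies the same norm bound. Consider a partition of $U_t$ into sets $C$ with $\mu_t(C)\le3/4$. The positions at times $0$ and $4\sigma$ lie in different parts with probability at least
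$$
\frac1{128}\sum_C\mu_t(C)\big(1-\mu_t(C)\big)\ \ge\ \frac1{512}.
$$
All steps have the same law, so a single step changes the part with probability at least $1/(2048\sigma)$.

For $\mathbf s\in S_0^i$, let $M_{\mathbf s}$ be the $U_t\times U_t$ matrix with entry $1$ at the positions $(y,\mathbf sy)$ and $0$ elsewhere. For any $U_t\times U_t$ matrix $M$, put
$$
\mathrm{cut}(M)=\langle\varphi_t,M\varphi_t\rangle-\sum_C\langle1_C\varphi_t,M1_C\varphi_t\rangle .
$$
This functional is linear, and $|\mathrm{cut}(M)|\le2\|M\|$. Let $3c=e^{-7}/2048$. For uniformly random $\mathbf s$ and large $\sigma$, the estimate for a single step gives
$$
\mathrm{cut}(\mathbb EM_{\mathbf s})\ \ge\ \frac{(1-6\sigma^{-2})^{\sigma^2}}{2048\,\sigma}\ \ge\ \frac{3c}{\sigma}.
$$

\textbf{4.} Choose the entries of the array independently and uniformly. Up to the right action in each coordinate, there are at most $\sigma^2(6\sigma)^{\sigma^2}$ pairs $(i,t)$, and $|U_t|\le(6\sigma)^{\sigma^2}$. By (\ref{hoeff}), the probability that $\|\frac1n\sum_uM_{s_u}-\mathbb EM_{\mathbf s}\|\ge c/\sigma$ for some $(i,t)$ is at most
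$$
2\sigma^2(6\sigma)^{2\sigma^2}e^{-c^2\sigma^3/16}.
$$
This is less than $1$ for large $\sigma$, so we can fix an array outside this event. Then $\mathrm{cut}(\frac1n\sum_uM_{s_u})\ge c/\sigma$ for every partition as in step 3. The left side is the total $t$-weight of the edges between different parts, which proves (2). \epf

\textbf{3.2. The rigidity theorem.} Fix integers $\ell_1<\ell_2<\cdots$, finite $F$-sets $E_1,E_2,\dots$, and a set $I\subset\N$. We assume that $\ell_1$ is so large that Lemma \ref{isop} applies to every $\sigma_m=\ell_m^2$, and we fix one array for each admissible value of $\sigma$.

Let $\sigma=\sigma_m$ and $1\le i\le\sigma^2$. For an $F$-set $Q$, let $F$ act on $\Z/n\Z\times Y_{2\sigma}(Q)$ by
$$
a_1(u,y)=(u+1,y),\qquad a_2(u,y)=(2u,y),\qquad a_3(u,y)=(u,s_{u,i}y).
$$
These are permutations, since $n$ is odd. Define
$$
T_{m,i}(Q)=Y_{\ell_m}\big(\Z/n\Z\times Y_{2\sigma}(Q)\big).
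$$
Let $D$ be the finite $F$-set $T_{m,i}(\mathrm{point})$. Then $T_{m,i}(Q)=D\times Q$, and
\begin{equation}\label{section}
g(d,q)=(gd,\ g_d\,q),
\end{equation}
where $g_d\in F$ does not depend on $Q$ and is not longer than $g$.

For $u\in\Z/n\Z$, binary expansion gives a word $v$ in $a_1,a_2$, of length at most $2\lceil\log_2n\rceil$, that takes $0$ to $u$. Let $\gamma_u$ be obtained from $v^{-1}a_3v$ by raising every letter to the power $\ell_m$. Identify $Y_{2\sigma}(Q)$ with the subset $\{o\}\times\{0\}\times Y_{2\sigma}(Q)$ of $T_{m,i}(Q)$. For all $i$ and $Q$,
\begin{equation}\label{words}
\gamma_u\mbox{ acts on }Y_{2\sigma}(Q)\subset T_{m,i}(Q)\mbox{ as }s_{u,i}.
\end{equation}
The words $\gamma_u$ are non-empty and have length at most $L_m=\ell_m(4\lceil\log_2n\rceil+1)$. Note that $L_m/\sigma_m\to0$.

Let $\cO_k^I$ be the countable family of all expressions
\begin{equation}\label{family}
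T_{m_1,i_1}\cdots T_{m_r,i_r}(Q_0),\qquad r\ge0,\quad k\le m_1<\dots<m_r .
\end{equation}
Here $Q_0$ is either a point or $Y_{\ell_m}(E_m)$, where $m\in I$, $m\ge k$ and $m$ exceeds every $m_j$. Each expression is a finite $F$-set. If $m\ge k$ and $Q\in\cO^I_{m+1}$, then $T_{m,i}(Q)\in\cO_k^I$.

Write $Q^+=Q\sqcup\{*\}$, where $*$ is a fixed point. List the members of $\cO_k^I$ as $Q_1,Q_2,\dots$, each infinitely often, and let $F$ act diagonally on the compact space
$$
\Omega_k^I=\prod_{p}Q_p^+ .
$$
We write $\Omega^I$ for $\Omega_1^I$, and $*$ for the point $(*,*,\dots)$.

\begin{thm}\label{rigid}
Let a countable group $H$ act on a Hausdorff space $Z$, and suppose that $\Omega^I$ has an orbit embedding into $Z$. Then there are $k\in\N$ and finite sets $B\subset H$, $Z_0\subset Z$ such that every $Q\in\cO_k^I$ has a $B$-embedding into every neighborhood of $Z_0$.
\end{thm}

The orbit cocycle of the embedding may be unbounded on every clopen set that matters. We measure its discontinuity by an ordinal. The self-similarity of the families $\cO^I_k$ will allow us to decrease this ordinal until it is finite.
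\medskip

\pf Choose finite symmetric sets $\{1\}=B_0\subset B_1\subset\cdots$ with union $H$ and with $B_iB_j\subset B_{i+j}$. Diameters in $Z$ will refer to the extended metric $\min\{j:z'\in B_jz\}$.

Let $\Omega_k^\circ\subset\Omega_k^I$ be the subspace of points with only finitely many coordinates different from $*$. All its orbits are finite. A \textit{gauge of level $k$} assigns to every $x\in\Omega_k^\circ$ a finite non-empty set $\Phi(x)\subset Z$ and ordinals $\alpha(x,s)$, $s\in S$, subject to the following conditions:

(G1) the sets $\Phi(x)$ are pairwise disjoint;

(G2) if $O\supset\Phi(x)$ is open, then $\Phi(x')\subset O$ for all $x'$ near $x$;

(G3) $\alpha(x',s)\le\alpha(x,s)$ for all $x'$ near $x$;

(G4) the diameter of $\Phi(x)\cup\Phi(sx)$ is at most $\fin\alpha(x,s)$.

\noindent
The \textit{height} of the gauge is $\max_s\alpha(*,s)$. For a non-empty word $g=s_r\cdots s_1$, put
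$$
\alpha(x,g)=\bigoplus_{j=1}^r\alpha(s_{j-1}\cdots s_1x,\,s_j).
$$
Then (G3) and (G4) hold with $g$ in place of $s$.

\textbf{1.} \textit{A gauge exists.} Let $f$ be the orbit embedding, and fix $s\in S$. The closed sets $A_j=\{x:f(sx)\in B_jf(x)\}$ cover $\Omega^I$. Put $P_0=\Omega^I$. Obtain $P_{\xi+1}$ from $P_\xi$ by removing the relative interiors of all the sets $A_j\cap P_\xi$, and take intersections at limit ordinals. By the Baire category theorem, some $P_\xi$ is empty.

For $x\in P_\xi\setminus P_{\xi+1}$, put $\alpha(x,s)=\omega\xi+j$, where $j$ is least such that $x$ is in the relative interior of $A_j\cap P_\xi$. A point near $x$ lies either outside $P_\xi$ or in that same relative interior, so (G3) holds. Together with $\Phi(x)=\{f(x)\}$, this gives a gauge of level $1$.

Among the gauges of all levels, choose one of least height $h$, and let $k$ be its level. Suppose first that $h$ is finite. Any $Q\in\cO_k^I$ embeds equivariantly into any neighborhood of $*$ in $\Omega^\circ_k$, by using one far coordinate. Choosing a point in each set $\Phi(x)$, we obtain the conclusion with $B=B_h$ and $Z_0=\Phi(*)$.

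It remains to exclude the case $\omega^\beta\le h<\omega^{\beta+1}$ with $\beta\ge1$. We use $\tp$ and $\rem$ for this $\beta$. Choose $m\ge k$ such that
$$
C:=L_m\cdot\tp h<c\,\sigma_m ,
$$
and put $\sigma=\sigma_m$. We will construct a gauge of level $m+1$ and height less than $\omega^\beta$.

\textbf{2.} \textit{Choice of a coordinate.} Call a map $x\colon\T^i\to\Omega_k^\circ$ \textit{admissible} if its image is finite and, for all $y$ and $u$,
$$
x(s_uy)=\gamma_ux(y),\qquad\alpha(x(y),\gamma_u)\le\alpha(*,\gamma_u).
$$
For such a map and $t\in\T^i$, put
$$
\mathcal E(x,t)=\sum_{y,u}w_t(y,u)\,\tp\alpha(x(y),\gamma_u).
$$
Consider the statement that $\mathcal E(x,t)\le C-ic/\sigma$ for some admissible $x$ and some $t\in\T^i$. It holds for $i=0$, where $x$ has the single value $*$. It fails for $i=\sigma^2$, because $\mathcal E\ge0$. Let $i$ be the least index for which it fails. Fix an admissible $x\colon\T^{i-1}\to\Omega^\circ_k$ and $t\in\T^{i-1}$ with $\mathcal E(x,t)\le C-(i-1)c/\sigma$.

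\textbf{3.} \textit{Extensions to the $i$-th coordinate.} Let $R\subset\Omega^\circ_k$ be a finite invariant set containing the image of $x$. Choose $p_0$ so large that the points of $R$ equal $*$ beyond the coordinate $p_0$, and that $\alpha(b',s)\le\alpha(b,s)$ whenever $b'$ agrees with $b\in R$ up to $p_0$.

We define a map
$$
\iota\colon R\times T_{m,i}(\Omega_{m+1}^\circ)=R\times D\times\Omega^\circ_{m+1}\longrightarrow\Omega_k^\circ .
$$
Write $\Omega^I_{m+1}=\prod_j(Q'_j)^+$. Choose distinct coordinates $p(0),p(1),\ldots>p_0$ of $\Omega_k^I$ with $Q_{p(0)}=D$ and $Q_{p(j)}=T_{m,i}(Q_j')$. The point $\iota(b,d,q)$ agrees with $b$ up to $p_0$ and equals $d$ at $p(0)$. It equals $(d,q_j)$ at $p(j)$ whenever $q_j\ne*$, and $*$ everywhere else. This map is continuous and injective, and it is equivariant by (\ref{section}).

For $q\in\Omega_{m+1}^\circ$, define
$$
x^q(y,y')=\iota\big(x(y),\,y'\cdot q\big),\qquad y\in\T^{i-1},\ y'\in\T .
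$$
By the choice of $p_0$, we have $\alpha(x^q(y,y'),\gamma_u)\le\alpha(x(y),\gamma_u)$. Together with (\ref{words}), this shows that $x^q$ is admissible. Call an edge $((y,y'),u)$ of $\T^i$ \textit{$q$-intact} if
$$
\tp\alpha(x^q(y,y'),\gamma_u)=\tp\alpha(x(y),\gamma_u).
$$

Let $r\in\T$, and let $\delta$ be the total $(t,r)$-weight of the edges that are not $q$-intact. Since $\sum_{y'}\varphi_r(y')\varphi_r(sy')\le1$ for every $s\in S_0$, we have
$$
\mathcal E(x^q,(t,r))\le\mathcal E(x,t)-\delta .
$$
The choice of $i$ forces $\delta<c/\sigma$. By Lemma \ref{isop}(2), the graph of $q$-intact edges inside $U_{(t,r)}$ has a unique component $C(q,r)$ of $\mu_{(t,r)}$-measure greater than $3/4$. By Lemma \ref{isop}(1),
\begin{equation}\label{overlap}
C(q,r)\cap C(q,r')\ne\emptyset\quad\mbox{for adjacent }r,r'.
\end{equation}
Moreover, $x^{gq}(y,y')=x^q(y,y'\cdot g)$ for $g\in F\subset\T$. Hence
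\begin{equation}\label{equiv}
x^{gq}\big(C(gq,1)\big)=x^q\big(C(q,g)\big).
\end{equation}

\textbf{4.} \textit{The new gauge.} From now on $y$ denotes a point of $\T^i$. For $s\in S$, let $\mathcal I(q,s)$ be the finite set of $q$-intact edges that lie inside $U_{(t,r)}$ for some $r$ on the geodesic from $1$ to $s$ in $\T$. Put
$$
\Phi'(q)=\bigcup_{y\in C(q,1)}\Phi(x^q(y)),\qquad
\alpha'(q,s)=\bigoplus_{(y,u)\in\mathcal I(q,s)}\rem\alpha(x^q(y),\gamma_u).
$$

Distinct points of $U_1\subset\T$ lie in distinct orbits of the right action. So the map $(y',q)\mapsto y'\cdot q$ is injective on $U_1\times\Omega^\circ_{m+1}$. As $\iota$ is injective, (G1) follows.

Let $q'$ be close to $q$. Then $\alpha(x^{q'}(y),\gamma_u)\le\alpha(x^q(y),\gamma_u)$ for each of the finitely many edges in the boxes above. If such an edge is $q'$-intact, then it is $q$-intact, the two ordinals have the same $\tp$, and the inequality passes to their remainders. This gives (G3). It also shows that $C(q',1)$ is connected by $q$-intact edges. Since its measure exceeds $3/4$, it is contained in $C(q,1)$. Now (G2) follows from (G2) for $\Phi$ and the continuity of $q\mapsto x^q(y)$.

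To check (G4), let $V$ be the union of the sets $C(q,r)$ along the geodesic from $1$ to $s$. It has more than one point, and by (\ref{overlap}) it is connected by edges of $\mathcal I(q,s)$. By (\ref{equiv}), the set $\bigcup_{y\in V}\Phi(x^q(y))$ contains $\Phi'(q)\cup\Phi'(sq)$. Applying (G4) for $\Phi$ along simple paths in $V$, we bound its diameter by
$$
\sum_{(y,u)\in\mathcal I(q,s)}\fin\alpha(x^q(y),\gamma_u)=\fin\alpha'(q,s).
$$

Thus $(\Phi',\alpha')$ is a gauge. All values of $\alpha'$ are less than $\omega^\beta\le h$, which contradicts the minimality of $h$. \epf

\begin{corol}\label{nofree}
The space $\Omega^I$ has no orbit embedding into a free action of a countable group on a Hausdorff space.
\end{corol}

\pf Suppose it has one, and take $k,B,Z_0$ from Theorem \ref{rigid}, with $1\in B$. Let $r=|Z_0|$. By freeness, each $z\in Z_0$ has a neighborhood $O_z$ such that $hO_z\cap O_z=\emptyset$ for all $h\in B^r\setminus\{1\}$. Some $Q\in\cO_k^I$ has a connected subset with $r+1$ points. A $B$-embedding of $Q$ into $\bigcup_zO_z$ sends two of these points into the same $O_z$. Their images are distinct and differ by an element of $B^r$, which is impossible. \epf

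\section{Amenable Group Actions with Given Invariant Measures}\label{classif}

\textbf{4.1. The groups $G^I$.} Let $N_k^I$ be the group of elements of $F$ that act trivially on every member of $\cO_k^I$, and put $G^I=F/N_1^I$. This group is residually finite. For a quotient $G$ of $F$, put
$$
W(G)=(\Z/2\Z)\wr(\Z\times G),\qquad W_m(G)=W(G)^m\rtimes\Sym(m).
$$
Lengths in $W(G)$ refer to its five standard generators. Let $B_m(G)$ consist of the elements of $W_m(G)$ whose $m$ coordinates all have length at most $m\ell_m$.

We now choose the parameters of Subsection 3.2 at widely separated scales. This device is familiar from diagonal products of groups; see, for example, \cite{BZ}.

\begin{prop}\label{param}
The numbers $\ell_m$ and the sets $E_m$ can be chosen so that, for every $I\subset\N$:

(1) the group $G^I$ is amenable;

(2) if $m\notin I$, then $E_m$ has no $B_m(G^I)$-embedding into a $W_m(G^I)$-set.
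\end{prop}

\pf Glue three copies of $\Z$ at $0$. Let $a_i$ translate the $i$-th copy and fix all other points, and let $N_\infty$ be the kernel of this action. Commutators act with finite support, so $F/N_\infty$ is an extension of a locally finite group by an abelian group. In particular, it is amenable.

If $2r+2\le\ell$, then the labelled balls of radius $r$ that occur in any $Y_\ell(Q)$ are exactly those that occur in this action. Hence $N_k^I$ and $N_\infty$ contain the same words of length at most $\ell_k/2-1$.

For a normal subgroup $N$ of $F$, let $\Theta_k(N)$ consist of those $g\in N$ that act trivially on all the sets $T_{k,i}(F/N)$, and also on $Y_{\ell_k}(E_k)$ if $k\in I$. Formula (\ref{section}) has three consequences:

(a) $N_k^I=\Theta_k(N_{k+1}^I)$;

(b) the words of length at most $r$ in $N$ determine those in $\Theta_k(N)$;

(c) $F/\Theta_k(N)$ embeds in a finite product of finite groups and groups of the form $(F/N)^D\rtimes\Sym(D)$, so it is amenable if $F/N$ is.

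\noindent
Thus the group $G^{I,k}=F/\Theta_1\cdots\Theta_k(N_\infty)$ is amenable. It depends only on $\ell_1,\dots,\ell_k$, on $I\cap[1,k]$, and on the sets $E_m$ with $m\in I\cap[1,k]$. It has the same relations of length at most $\ell_{k+1}/2-1$ as $G^I$. The groups $W(G^{I,k})$ and $W(G^I)$ then agree in the same sense.

Suppose that $\ell_1,\dots,\ell_k$ and $E_1,\dots,E_{k-1}$ have been chosen. For each $I\subset[1,k-1]$ the group $G^{I,k}$ is already defined. Choose a finite non-empty set $A_I\subset W(G^{I,k})$ such that $|A_Ih\,\triangle\,A_I|\le\eta|A_I|/(6k)$ for all $h$ of length at most $k\ell_k$. Let $E_k$ be an expander with more than $2(k!\,|A_I|^k)^2$ points for each of these $I$.

Next, for each $I\subset[1,k]$, choose an $(S,1/k)$-F\o lner set in $G^{I,k}$. The cardinalities and the F\o lner estimates of all the sets chosen at this stage depend only on relations of bounded length. Take $\ell_{k+1}>\ell_k$ such that $\ell_{k+1}/2-1$ exceeds this bound.

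Every $G^I$ now has an $(S,1/k)$-F\o lner set for every $k$, which proves (1). If $k\notin I$, regard $A_{I\cap[1,k]}$ as a subset of $W(G^I)$. The set $A=\Sym(k)\cdot(A_{I\cap[1,k]})^k$ satisfies the hypothesis of Lemma \ref{exp} for $B=B_k(G^I)$, and $|E_k|>2|A|^2$. This proves (2). \epf

We keep these parameters for the rest of the paper.

\begin{lemm}\label{detect}
Let $I,J\subset\N$, and let $\Delta$ be a group with a subgroup of finite index that embeds in a finite power of $W(G^J)$. Suppose that, for some $k$ and some finite $B\subset\Delta$, every member of $\cO_k^I$ has a $B$-embedding into a $\Delta$-set. Then $I\setminus J$ is finite.
\end{lemm}

\pf The action on the cosets of the subgroup of finite index embeds $\Delta$ in some $W_M(G^J)$, and hence in $W_m(G^J)$ for all $m\ge M$. For large $m$, the coordinates of the elements of $B$ have length at most $m$, so that $B^{\ell_m}\subset B_m(G^J)$.

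Let $m\in I$ be large. A $B$-embedding of $Y_{\ell_m}(E_m)\in\cO_k^I$ restricts to a $B^{\ell_m}$-embedding of $E_m$. Every $\Delta$-set is contained in the induced $W_m(G^J)$-set. By Proposition \ref{param}(2), $m\in J$. \epf

\textbf{4.2. The main theorem.} List the non-empty finite binary words as $\tau_1,\tau_2,\dots$. For $z\in2^\N$ and $K\subset2^\N$, put
$$
I(z)=\{m:\tau_m\mbox{ is a prefix of }z\},\qquad I(K)=\bigcup_{z\in K}I(z).
$$
If $K$ is closed, then
\begin{equation}\label{closed}
z\in K\quad\Longleftrightarrow\quad I(z)\setminus I(K)\mbox{ is finite}.
\end{equation}
The \textit{tag} of an expression (\ref{family}) is $\tau_m$ if $Q_0=Y_{\ell_m}(E_m)$, and the empty word if $Q_0$ is a point. A member of $\cO_1^\N$ belongs to $\cO_1^{I(z)}$ exactly when its tag is a prefix of $z$. List the members of $\cO_1^\N$ as $Q_1,Q_2,\dots$, each infinitely often, so that the tag of $Q_p$ has length at most $p$. Let $V_p=\mathbb F_2[Q_p]$ be the permutation module. It contains $Q_p^+$, with $*=0$.

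Let $\psi$ be a minimal homeomorphism of $X$. Identify $X$ with a path space as in Theorem \ref{known}(2), and choose a vertex $v_p$ at each level. After telescoping, we may identify some of the edges from $v_{p-1}$ to $v_p$ with the set $\mathbb F_2\times V_p$. Let $F$ act on the edges of level $p$ through the second factor of this set, fixing all other edges. For a path $x$, let $z_p(x)$ be the first component of $x_p$ if $x_p\in\mathbb F_2\times V_p$, and $0$ otherwise. This defines a continuous map $x\mapsto z(x)\in2^\N$.

Let $\bK=(K_n)_{n\ge1}$ be a sequence of closed subsets of $2^\N$, and put $A(\bK)=\bigcup_nK_n$. Say that the level $p$ is \textit{$n$-active at $x$} if

(i) $p>n$;

(ii) the tag of $Q_p$ is a prefix of $z(x)$;

(iii) the first $p$ digits of $z(x)$ agree with those of a point of $K_n$.

\noindent
Let $\widetilde\Gamma=\Lambda*F*F*\cdots$. We define an action $\rho_\bK$ of $\widetilde\Gamma$ on $X$. The group $\Lambda$ acts as in Subsection 2.1. An element $g$ of the $n$-th copy of $F$ replaces $x_p$ by $gx_p$ at every level that is $n$-active at $x$, and leaves the other edges unchanged. This is an action of $F$, because it does not change $z(x)$.

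Let $\widetilde\Gamma_n$ be the subgroup generated by $\Lambda_n$ and the first $n$ copies of $F$.

\begin{lemm}\label{local}
For every $n$ and every $J\subset\N$, there is a quotient $\Delta_n^J$ of $\widetilde\Gamma_n$ such that:

(1) a subgroup of finite index in $\Delta_n^J$ embeds in a finite power of $G^J$;

(2) the restriction of $\rho_\bK$ to $\widetilde\Gamma_n$ factors through $\Delta_n^J$ whenever $I(K_1\cup\dots\cup K_n)\subset J$.
\end{lemm}

\pf Let $P$ be the finite set of initial paths of length $n$. The group $\widetilde\Gamma_n$ is finitely generated, so it has finitely many actions on $P$. The intersection $\Gamma'$ of their kernels is a normal subgroup of finite index.

For each of these actions, consider the cocycles $\kappa\colon\widetilde\Gamma_n\times P\to F$ that are trivial on $\Lambda_n$ and take values in $S_0$ on the generators of the copies of $F$. There are finitely many of them. The maps $\theta=\kappa(\cdot,e)$, $e\in P$, form a finite list of homomorphisms $\Gamma'\to F$.

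Let $N$ consist of those $\gamma\in\Gamma'$ with $\theta(\gamma)\in N_1^J$ for every $\theta$ in the list. Let $\Delta_n^J$ be the quotient of $\widetilde\Gamma_n$ by the intersection of the conjugates of $N$. There are finitely many such conjugates, so (1) holds.

Now fix $\bK$ as in (2) and a path $x$. The action $\rho_\bK$ induces an action of $\widetilde\Gamma_n$ on $P$, so $\Gamma'$ fixes the first $n$ edges of $x$. Let $p>n$. The digits of $z(\cdot)$ beyond the $n$-th are constant on the $\widetilde\Gamma_n$-orbit of $x$. On this orbit, whether $p$ is $j$-active therefore depends only on $j$ and on the initial path of length $n$. Hence there is $\theta$ in the list with $(\gamma x)_p=\theta(\gamma)x_p$ for all $\gamma\in\Gamma'$.

If $p$ is $j$-active at some point for some $j\le n$, then the tag of $Q_p$ is a prefix of a point of $K_j$. In that case $Q_p\in\cO_1^J$, and $N_1^J$ fixes all edges of level $p$. Otherwise $\widetilde\Gamma_n$ does not move $x_p$ at all. So $N$ fixes $x$, which proves (2). \epf

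\begin{thm}\label{main}
Let $\psi$ be a minimal homeomorphism of a Cantor set $X$. There are a countable amenable group $\Gamma$ and a continuous map $\bK\mapsto\rho_\bK$, from sequences of closed subsets of $2^\N$ to actions of $\Gamma$ on $X$, such that:

(1) every $\rho_\bK$ is minimal, and $M(\rho_\bK)=M(\psi)$;

(2) $\rho_\bK$ has an orbit embedding into $\rho_{\bK'}$ if and only if $A(\bK)\subset A(\bK')$;

(3) $\rho_\bK$ and $\rho_{\bK'}$ are orbit equivalent if and only if $A(\bK)=A(\bK')$.
\end{thm}

\pf Let $\Gamma$ be the quotient of $\widetilde\Gamma$ by the intersection of the kernels of all the actions $\rho_\bK$. By Lemma \ref{local}, the image of $\widetilde\Gamma_n$ in $\Gamma$ is a quotient of $\Delta_n^\N$, which is amenable by Proposition \ref{param}(1). Hence $\Gamma$ is amenable.

An element of the $n$-th copy of $F$ permutes the cylinder sets of any length $p$ and preserves their terminal vertices. The permutation depends only on which cylinders of length $p$ in $2^\N$ meet $K_n$. This shows that $\rho_\bK$ depends continuously on $\bK$ and preserves all tail invariant measures. Since the action contains that of $\Lambda$, (1) follows.

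For $g\in F$, let $\widehat gx$ be obtained by applying $g$ to every edge $x_p$ such that the tag of $Q_p$ is a prefix of $z(x)$. Consider the image of $x$ under $g$, taken in the $n$-th copy of $F$. If $z(x)\in K_n$, this image is tail equivalent to $\widehat gx$. If $z(x)\notin K_n$, only finitely many levels are $n$-active, and the image is tail equivalent to $x$. So the orbit relation of $\rho_\bK$ is generated by tail equivalence together with the pairs
$$
(x,\widehat gx),\qquad g\in F,\quad z(x)\in A(\bK).
$$
It depends only on $A(\bK)$ and increases with this set. The identity map therefore proves the ``if'' parts of (2) and (3).

For the converse, we show that
\begin{equation}\label{spectrum}
A(\bK)=\{z\in2^\N:\ \Omega^{I(z)}\mbox{ has an orbit embedding into }\rho_\bK\}.
\end{equation}
The space $\Omega^{I(z)}$ is the product of those $Q_p^+$ whose tags are prefixes of $z$. Send a point $b$ of this space to the path with edges $(z_p,b_p)$, where $b_p=0$ at all other levels. This is a continuous injection that intertwines $g$ with $\widehat g$. If $z\in A(\bK)$, it is an orbit embedding.

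Suppose now that $\Omega^{I(z)}$ has an orbit embedding into $\rho_\bK$. By Theorem \ref{rigid}, there are $k$ and a finite set $B\subset\widetilde\Gamma$ such that every member of $\cO_k^{I(z)}$ has a $B$-embedding into $X$. Choose $n$ with $B\subset\widetilde\Gamma_n$, and let $K=K_1\cup\dots\cup K_n$. By Lemma \ref{local}, we can apply Lemma \ref{detect} to $\Delta_n^{I(K)}$. Thus $I(z)\setminus I(K)$ is finite, and $z\in K$ by (\ref{closed}). This proves (\ref{spectrum}).

A composition of orbit embeddings is an orbit embedding, so (\ref{spectrum}) gives the ``only if'' parts. \epf

By Theorem \ref{known}, this result applies to every good measure, including the good measures on stationary diagrams described in \cite{BK}. It also applies to the set of invariant measures of every minimal Cantor action of an amenable group.

\begin{corol}\label{complexity}
For $\psi$ and $\Gamma$ as above, consider orbit equivalence of the minimal actions $\rho$ of $\Gamma$ on $X$ with $M(\rho)=M(\psi)$.

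(1) One of its classes is not analytic. Hence it is not Borel reducible to any analytic equivalence relation.

(2) Every $\sigma$-compact equivalence relation on $2^\N$ is Borel reducible to it.
\end{corol}

\pf Let $C=\bigcup_nC_n$, where the sets $C_n\subset2^\N\times2^\N$ are closed. Let $\bK(v)$ be the sequence of their sections at $v\in2^\N$. The map $v\mapsto\rho_{\bK(v)}$ is Borel, and $A(\bK(v))$ is the section of $C$ at $v$. If $C$ is an equivalence relation, this proves (2).

For (1), let $L\subset2^\N$ be an analytic set whose complement is not analytic. Choose $C$ so that the complement of $C$ projects onto $L$. Let $\bK_0$ be the constant sequence $2^\N$. Then $\rho_{\bK(v)}$ is orbit equivalent to $\rho_{\bK_0}$ if and only if $v\notin L$. So the class of $\rho_{\bK_0}$ is not analytic. \epf

\begin{remar}
Part (2) applies to eventual equality on $(2^\N)^\N$. By \cite{KL}, that relation is not Borel reducible to the orbit relation of any Polish group action. Thus classification by such orbits already fails on a family of actions on which orbit equivalence is Borel.
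\end{remar}

\section{Examples}\label{examples}

We now specialize to the $(\frac12,\frac12)$ Bernoulli measure $\lambda$. This is the good measure of the stationary diagram with one vertex and two edges at each level.
\medskip

\textbf{Example 1.} We make the acting group finitely generated, by a dynamical version of the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}. In Subsection 4.2, take the diagram with one vertex at each level and with edge sets $\mathbb F_2\times V_p$. Then $X=\prod_p(\mathbb F_2\times V_p)$ is a compact group.

Let $h_1,h_2,\dots$ list the translations by the standard basis vectors of the factors, together with the generators of all the copies of $F$. These elements generate the orbit relation of $\rho_\bK$. Each of them permutes the cylinder sets of length $p$, and does so trivially when its index exceeds some $j(p)$ independent of $\bK$.

Let $\Z_2$ be the group of $2$-adic integers. On $X\times\Z_2$, define
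$$
b(x,v)=(x,v+1),\qquad a(x,v)=(\rho_\bK(h_j)x,\ v),
$$
where $j-1$ is the $2$-adic valuation of $v$, and $a(x,0)=(x,0)$. These homeomorphisms define an action $\rho_\bK'$ of the free group on $a,b$, which depends continuously on $\bK$. Let $\Gamma_0$ be the quotient of that free group by the intersection of the kernels of all the actions $\rho'_\bK$.

\begin{prop}
The two-generated group $\Gamma_0$ is amenable. The actions $\rho'_\bK$ are minimal and equicontinuous, and their common unique invariant measure is homeomorphic to $\lambda$. They satisfy statements (2) and (3) of Theorem \ref{main}. Hence their orbit equivalence has both properties in Corollary \ref{complexity}.
\end{prop}

\pf Both generators permute the partition given by the first $p$ edges of $x$ and the residue of $v$ modulo $2^{j(p)}$. This gives equicontinuity.

The orbit of any $v$ under $b$ contains points of every valuation. So $\rho'_\bK$ has the same orbits as the product action of $\widetilde\Gamma\times\Z$. In particular, it is minimal. An invariant measure is invariant under a dense group of translations, so it is the Haar measure. The Haar measure is indeed invariant, and in binary coordinates it is $\lambda$.

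The proof of (\ref{spectrum}) applies to the product action, with $\Delta_n^J\times\Z$ in place of $\Delta_n^J$, because $W(G^J)$ contains $\Z\times G^J$. This gives (2) and (3).

It remains to prove amenability. It suffices to treat the subgroup of $\Gamma_0$ generated by finitely many conjugates $b^{-r}ab^r$. Let $\Delta$ be the free group on these conjugates, and let $\Delta'$ be the subgroup of finite index generated by all squares. For fixed $\bK$ and $v$, each generator of $\Delta$ acts on $X\times\{v\}$ as some $h_j$ or trivially. Hence $\Delta$ acts on the digits $z(x)$ by translations, through $\Delta/\Delta'$.

Fix also the digits and a level $p$. Then $\gamma\in\Delta'$ acts on $V_p$ by an affine map with linear part $\theta(\gamma)\in F$. As in Lemma \ref{local}, $\theta$ comes from a cocycle $\Delta\times(\Delta/\Delta')\to F$ with values in $S_0$ on the generators. So $\theta$ belongs to a finite list that is independent of all these choices. The elements that every such $\theta$ sends into $N_1^\N$ act by translations once $v$ and the digits are fixed, so their images in $\Gamma_0$ commute. The quotient of $\Delta'$ by these elements embeds in a finite power of $G^\N$. Therefore the image of $\Delta$ is amenable. \epf

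\textbf{Example 2.} In the actions above, non-trivial group elements may fix open sets. We now show that a single measure is also shared by continuum many inequivalent \textit{essentially free} actions, that is, actions in which almost every point has trivial stabilizer. The use of distinct primes below follows the odometers of wreath products in \cite{Jos}.

Let $G=G^I$, and let $O_1,O_2,\dots$ list the finite transitive $G$-sets, each infinitely often. Choose points $o_j\in O_j$ and distinct irreducible polynomials $P_j\ne t$ in $\mathbb F_2[t]$. Put
$$
k_j=\mathbb F_2[t]/(P_j),\qquad X_I=\prod_jk_j[O_j].
$$
The group $W(G)=\mathbb F_2[t^{\pm1}][G]\rtimes(\Z\times G)$ acts on $X_I$ as follows. The group $\Z$ acts by multiplication by $t$, the group $G$ permutes the bases $O_j$, and an element $r$ of the group ring acts as translation by $(ro_j)_j$.

\begin{prop}
The action of the finitely generated amenable group $W(G^I)$ on $X_I$ is minimal, equicontinuous and essentially free, and its unique invariant measure is homeomorphic to $\lambda$. It is not orbit equivalent to a free action of any countable group. The actions on the spaces $X_{I(z)}$, $z\in2^\N$, are pairwise not orbit equivalent.
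\end{prop}

\pf The action is affine on each finite factor, so it is equicontinuous and preserves the Haar measure, which is a copy of $\lambda$. By the Chinese remainder theorem, the translations are dense. This gives minimality and unique ergodicity.

An element whose image in $\Z\times G$ is not trivial has a non-trivial linear part on infinitely many factors, since $G$ is residually finite. Its fixed set therefore has measure zero. A non-zero element $r$ of the group ring has a non-zero image in the group ring of some finite quotient of $G$. Only finitely many $P_j$ divide a non-zero coefficient of that image. So $r$ acts as a non-zero translation. Thus the action is essentially free.

Write $\Omega^I=\prod_pQ_p^+$, and assign to every orbit of every $Q_p$ its own index $j$, with $O_j$ isomorphic to that orbit. Send $x\in\Omega^I$ to the point whose $j$-th coordinate is the basis vector $x_p$ if $x_p$ lies in the corresponding orbit, and whose other coordinates are $0$. This is an equivariant continuous injection $\Omega^I\to X_I$. Corollary \ref{nofree} now gives the assertion about free actions.

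If the actions on $X_I$ and $X_J$ are orbit equivalent, then $I\setminus J$ is finite by Theorem \ref{rigid} and Lemma \ref{detect}. For $z\ne z'$, the set $I(z)\setminus I(z')$ is infinite. \epf

\begin{remar}
By Corollary \ref{nofree}, the invariant (\ref{spectrum}) is empty for every free action. It therefore gives no information about the conjecture of \cite{GPS2}. We also do not know whether Corollary \ref{complexity} holds within the class of essentially free actions.
\end{remar}

\end{document}
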